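\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{\bf\Large Shortest lifting factorisations of filter banks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine whether the Euclidean algorithm factors a wavelet filter into the fewest possible lifting steps. For almost every filter of length $L$ it does, and the minimum is $\lfloor L/2\rfloor$. However, for each odd $L\geq 5$ there is a real filter of length $L$ for which three steps suffice, although every run of the algorithm takes $\lfloor L/2\rfloor$.
\end{abstract}

\section{Introduction}\label{sec intro}

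In 1998, Daubechies and Sweldens \cite{DaSw1998} used the Euclidean algorithm for Laurent polynomials to break every two-channel wavelet transform with finite filters into elementary operations called \emph{lifting steps}. Such factorisations now underlie integer wavelet transforms \cite{CaDaSwYe1998} and the JPEG~2000 standard, and there are works on enumerating them \cite{MaAb2000}, on linear phase factorisations \cite{Br2010}, and on causal factorisations \cite{Br2019}. Daubechies and Sweldens observed that a transform has many factorisations, and they left open the problem of finding the best one. Here we take ``best'' to mean ``with fewest steps'', a natural measure because each step costs one pass through the data and, in an integer transform, one rounding. We find the least number of steps for almost every filter, and we settle the question of whether the Euclidean algorithm can always attain the minimum.

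We need only the algebraic part of the theory of filter banks, for which \cite{DaSw1998} is a good reference. Let $R=\mathbb{C}[z,z^{-1}]$. The units of $R$ are the \emph{monomials} $cz^j$, where $c\neq 0$. The \emph{span} of a non-zero element of $R$ is its highest exponent minus its lowest exponent. A \emph{filter} is a non-zero element $h$ of $R$, and its \emph{length} is its span plus one. Writing
\[
h(z)=a(z^2)+zb(z^2),
\]
we identify $h$ with its \emph{polyphase vector}, the column $(a,b)^T$. A (perfect reconstruction) \emph{filter bank} is a matrix $P$ in $\mathrm{GL}_2(R)$, whose two columns we regard as filters. A filter belongs to some filter bank precisely when $a$ and $b$ are coprime, and we then call it \emph{admissible}.

A \emph{lifting step} adds $q$ times one column of a filter bank to the other column. The element $q$ of $R$, which can have any length, is the \emph{lifting filter} of the step. The \emph{lifting number} $\lambda(P)$ is the least number of lifting steps needed to produce $P$ from the identity matrix, where no charge is made for swapping the columns or for multiplying a column by a monomial. The lifting number $\lambda(h)$ of an admissible filter is the least lifting number of a filter bank that contains it. As we will see, each filter bank containing $h$ has lifting number $\lambda(h)$ or $\lambda(h)+1$, and $\lambda(zh)=\lambda(h)$. We therefore think of a filter of length $L$ as a polynomial of degree $L-1$ with non-zero constant term.

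The Euclidean algorithm shows that $\lambda(h)\leq\lfloor L/2\rfloor$. For ordinary polynomials this algorithm gives a shortest chain of divisions \cite{La1977}, and reduced factorisations into elementary matrices are essentially unique \cite{Co1966}. Brislawn \cite{Br2010} proved uniqueness theorems for lifting factorisations in which the lifting filters are required to have linear phase. These results rest on the growth of degrees along a factorisation, which fails for unrestricted lifting filters, because a long intermediate filter can cancel down to a monomial. The closest lower bound we know of that allows for such cancellation is van der Kallen's theorem \cite{Ka1982} that $\mathrm{SL}_3(\mathbb{C}[z])$ has unbounded word length in elementary matrices, which is proved by $K$-theory and uses transcendental coefficients. Our first theorem gives exact values. In it, a filter is \emph{symmetric} if its coefficients read the same in both directions.

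\begin{theorem}\label{thm generic}
Let $L\geq 2$. Then $\lambda(h)=\lfloor L/2\rfloor$ for almost every real filter $h$ of length $L$, for almost every real symmetric filter of length $L$, and for the B-spline filter $(1+z)^{L-1}$.
\end{theorem}

Here ``almost every'' refers to Lebesgue measure. The proof applies whenever the free coefficients of $h$ are algebraically independent over $\mathbb{Q}$, so it covers almost every complex filter too. For all these filters, every run of the Euclidean algorithm is optimal.

Next we consider orthogonal filter banks. Up to scaling, delays and signs, almost all of those with filters of length $2N$ have the lattice form
\begin{equation}\label{eq lattice}
P=S(t_1)\Lambda S(t_2)\Lambda\dotsb\Lambda S(t_N),\quad\text{where}\quad
S(t)=\begin{pmatrix}1&-t\\ t&1\end{pmatrix},\quad
\Lambda=\begin{pmatrix}1&0\\0&z\end{pmatrix}
\end{equation}
(see \cite{VaHo1988}). The method of \cite{DaSw1998} factors $P$ into at most $N+1$ steps.

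\begin{theorem}\label{thm orthogonal}
The filter bank \eqref{eq lattice} has lifting number $N+1$ for almost every $(t_1,\dots,t_N)$ in $\mathbb{R}^N$, and also whenever each $t_i$ is a quotient of two odd integers.
\end{theorem}

Both theorems come from a test which certifies that a given factorisation is shortest. A \emph{cascade} with lifting filters $q_1,\dots,q_m$ is a sequence of $m$ lifting steps applied alternately to the two columns of the identity matrix. It is \emph{shortest} if the resulting filter bank has lifting number $m$. Suppose that $|\cdot|$ is a non-Archimedean absolute value on a subfield of $\mathbb{C}$ containing the coefficients of a non-zero Laurent polynomial $q$. We write $|q|$ for the largest absolute value of a coefficient of $q$, and we say that $q$ is \emph{wide} if at least two coefficients attain this largest value.

\begin{theorem}\label{thm test}
Suppose that $m\geq 2$ and that, for some non-Archimedean absolute value, $|q_iq_{i+1}|>1$ for $i=1,\dots,m-1$ and $q_2,\dots,q_{m-1}$ are wide. Then the cascade with lifting filters $q_1,\dots,q_m$ is shortest.
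\end{theorem}

For instance, suppose that each $q_i$ is symmetric, of even length, and has rational coefficients, one of which has an even denominator in lowest terms. Then the $2$-adic absolute value shows that the cascade is shortest. This applies to the $5/3$ transform of JPEG~2000, and to the $9/7$ transform whenever its four multipliers are rounded to dyadic rationals that are not integers.

One might hope to explain Theorem~\ref{thm generic} by counting parameters, and to find that some run of the Euclidean algorithm is optimal for each of the remaining filters. Our fourth theorem rules out both hopes.

\begin{theorem}\label{thm exceptions}
The filters with lifting number at most $3$ are dense among the complex filters of length $L$. Furthermore, for each odd $L\geq 5$ there is a real filter of length $L$ that can be produced by three real lifting steps, but for which every run of the Euclidean algorithm makes $\lfloor L/2\rfloor$ divisions.
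\end{theorem}

The first assertion has no counterpart when all coefficients are required to be real. We finish, in Section~\ref{sec real}, with an open set of real filters that contains no exceptions.

\begin{theorem}\label{thm real}
Let $h$ be a real polynomial of degree $L-1\geq 1$ whose zeros all have negative real part. Then $h$ is admissible, and the least number of real lifting steps that produce $h$ is $\lfloor L/2\rfloor$.
\end{theorem}

We do not obtain an algorithm for the lifting number of an arbitrary filter. In particular, our results do not determine the lifting numbers of the Daubechies orthogonal filters of large order.

\section{Paths in the Farey graph}\label{sec paths}

Our first task is to turn lifting numbers into distances. The correspondence between continued fractions and paths that we use for this is due to Beardon, Hockman and Short \cite{BeHoSh2012} for the integers. Short and Walker \cite{ShWa2016} give a version for Hecke groups, and Hutchinson \cite{Hu2022} studies the corresponding graph over a general commutative ring.

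Write $[x,y]$ for the determinant of the matrix with columns $x$ and $y$. The vertices of the \emph{Farey graph} $\mathcal{F}$ of $R$ are the columns $(a,b)^T$ with $a$ and $b$ coprime, taken up to multiplication by monomials. Two vertices $x$ and $y$ are adjacent if $[x,y]$ is a monomial. We use the same symbol for a column and its vertex. The columns of the identity matrix form the \emph{base edge}, and the \emph{height} $d(x)$ of a vertex $x$ is the least number of edges in a path from an end of the base edge to $x$.

\begin{lemma}\label{lem paths}
An admissible filter with polyphase vector $x$ has lifting number $d(x)$. A filter bank whose columns $x$ and $y$ do not form the base edge has lifting number $1+\min\{d(x),d(y)\}$.
\end{lemma}
\begin{proof}
Filter banks, taken up to the free operations, are the edges of $\mathcal{F}$. If $\{x,y\}$ is an edge, then $x$ and $y$ are a basis of $R^2$, so the neighbours of $x$ are the columns $qx+uy$, where $q\in R$ and $u$ is a monomial. Therefore a lifting step is the same thing as a move from an edge to an edge that meets it.

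After $j\geq 1$ such moves from the base edge, both ends have height at most $j$ and one has height at most $j-1$. This gives the two lower bounds. Conversely, moving through the edges of a shortest path to $x$ reaches an edge containing $x$ in $d(x)$ moves, and one more move reaches any other edge containing $x$.
\end{proof}

It follows that $\lambda(h)\leq\lambda(P)\leq\lambda(h)+1$ when $h$ is a column of $P$. Also, replacing $h$ by $zh$ replaces $(a,b)^T$ by $(zb,a)^T$. This map is an automorphism of $\mathcal{F}$ that preserves the base edge, so $\lambda(zh)=\lambda(h)$.

A \emph{division chain} of length $m$ for a coprime pair $r_{-1}=a$, $r_0=b$ is a sequence of equations
\[
r_{i-2}=q_ir_{i-1}+r_i,\qquad i=1,\dots,m,
\]
in $R$, with $r_m=0$. Then $r_{m-1}$ is a monomial. Put $v_{-1}=(0,1)^T$, $v_0=(1,0)^T$ and $v_i=q_iv_{i-1}+v_{i-2}$. By induction, $[v_{i-1},v_i]=\pm1$ and $(a,b)^T=r_{i-1}v_i+r_iv_{i-1}$. Therefore $v_0,\dots,v_m$ is a path to $(a,b)^T$, and the corresponding filter has lifting number at most $m$.

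A \emph{run of the Euclidean algorithm} is a division chain in which each non-zero remainder $r_i$, $i\geq 1$, has smaller span than $r_{i-1}$. As usual, $a$ and $b$ are first ordered so that the span of $b$ is at most that of $a$. There are many runs, since remainders in $R$ are not unique, but each has length at most one more than the span of $b$. For a filter of length $L\geq 2$, one of the polyphase components has span at most $\lfloor L/2\rfloor-1$. Thus every run makes at most $\lfloor L/2\rfloor$ divisions, and
\begin{equation}\label{eq upper}
\lambda(h)\leq\lfloor L/2\rfloor.
\end{equation}

Everything in this section holds equally with $\mathbb{R}$ in place of $\mathbb{C}$.

\section{Separating sets}\label{sec separating}

In the Farey graphs of \cite{BeHoSh2012,ShWa2016}, distances are bounded below by finding pairs of vertices that every path must meet. Those pairs come from planarity. For $\mathcal{F}$ we construct separating sets from an absolute value instead. The sets $A_i$ and $B_i$ below are discs in a non-Archimedean projective line, as in the theory of trees \cite[Chapter~II]{Se1980}.

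A non-Archimedean absolute value on a field extends to every larger field (by the Gauss norm for purely transcendental extensions, and by the usual extension theorem for algebraic ones). So let us fix such an absolute value on the whole of $\mathbb{C}$.

\begin{lemma}\label{lem wide}
Let $p$ and $q$ be non-zero elements of $R$. Then $|pq|=|p||q|$. If $q$ is wide, then so is $pq$, and so is $q+e$ whenever $|e|<|q|$.
\end{lemma}
\begin{proof}
Let $i$ and $j$ be the least exponents at which $|p|$ and $|q|$ are attained. In the sum that gives the coefficient of $z^{i+j}$ in $pq$, exactly one term has absolute value $|p||q|$, and the rest are smaller. Hence this coefficient has absolute value $|p||q|$, which no coefficient of $pq$ can exceed. The same argument applies to the greatest exponents, and it gives a different coefficient of $pq$ when $q$ is wide. The last assertion follows from the ultrametric inequality.
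\end{proof}

For the rest of this section, $v_{-1}$ and $v_0$ are columns that represent the two ends of the base edge, in either order, and
\begin{equation}\label{eq recurrence}
v_i=q_iv_{i-1}+u_iv_{i-2},\qquad i=1,\dots,m,
\end{equation}
where $m\geq 1$, each $q_i$ is non-zero, and each $u_i$ is a monomial. Then $v_{-1},\dots,v_m$ is a path in $\mathcal{F}$. We say that it is \emph{taut} if
\[
|u_{i+1}|<|q_iq_{i+1}|\quad\text{for $i=1,\dots,m-1$}.
\]

Given a vertex $x$, write $x_i=[x,v_i]$, so that $x_i=q_ix_{i-1}+u_ix_{i-2}$. No two consecutive terms $x_i$ are both zero. For $i=1,\dots,m$, define
\[
A_i=\{x:|x_i|<|q_ix_{i-1}|\}\quad\text{and}\quad B_i=\{x:|u_ix_{i-2}|<|q_ix_{i-1}|\}.
\]
These conditions are unchanged when $x$ is multiplied by a monomial, and the ultrametric inequality shows that $A_i$ and $B_i$ are disjoint. Notice that $v_i\in A_i$ and $v_{i-2}\in B_i$, whereas $v_{i-1}$ lies in neither set. Informally, $A_i$ consists of the vertices that come after $v_{i-1}$, and $B_i$ consists of those that come before it.

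\begin{lemma}\label{lem cover}
If the path is taut and $1\leq i<m$, then every vertex lies in $A_i$ or in $B_{i+1}$. In particular, $A_{i+1}\subset A_i$.
\end{lemma}
\begin{proof}
If $x$ lies in neither set, then
\[
|u_{i+1}||x_{i-1}|\geq|q_{i+1}||x_i|\geq|q_iq_{i+1}||x_{i-1}|.
\]
Tautness forces $x_{i-1}=0$, and then $x_i=0$, which is impossible.
\end{proof}

The next lemma supplies the separation.

\begin{lemma}\label{lem wall}
If $q_i$ is wide, then no vertex of $B_i$ is adjacent to a vertex of $A_i$.
\end{lemma}
\begin{proof}
Let $x\in B_i$ and $y\in A_i$. Then $x_{i-1}$ and $y_{i-1}$ are non-zero, and
\begin{align*}
[x,y][v_{i-1},v_i]&=x_{i-1}y_i-x_iy_{i-1}\\
&=-q_ix_{i-1}y_{i-1}+(x_{i-1}y_i-u_ix_{i-2}y_{i-1}).
\end{align*}
Both terms in parentheses have absolute value less than $|q_ix_{i-1}y_{i-1}|$. By Lemma~\ref{lem wide}, the right-hand side is wide, so it is not a monomial. Since $[v_{i-1},v_i]$ is a monomial, $[x,y]$ is not.
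\end{proof}

\begin{theorem}\label{thm taut}
Suppose that the path \eqref{eq recurrence} is taut.
\begin{enumerate}
\item[(i)] If $q_2,\dots,q_{m-1}$ are wide, then the filter bank with columns $v_{m-1}$ and $v_m$ has lifting number $m$.
\item[(ii)] If $q_2,\dots,q_m$ are wide, then the filter with polyphase vector $v_m$ has lifting number $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
In both cases the path itself shows that $m$ steps suffice. For the lower bounds, we prove by induction on $j$ that if $q_2,\dots,q_j$ are wide, then every vertex of $A_j$ has height at least $j$. This is true when $j=1$, because neither $v_{-1}$ nor $v_0$ lies in $A_1$. Let $j\geq 2$ and $y\in A_j$. Then $y\in A_1$, so $y$ is not an end of the base edge. Each neighbour of $y$ lies outside $B_j$, by Lemma~\ref{lem wall}, so it lies in $A_{j-1}$, by Lemma~\ref{lem cover}, and hence has height at least $j-1$. Therefore $d(y)\geq j$.

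Since $v_m\in A_m$, statement (ii) follows from Lemma~\ref{lem paths}, and so does statement (i) when $m=1$. When $m\geq 2$, both $v_{m-1}$ and $v_m$ lie outside $B_m$, so both lie in $A_{m-1}$ and have height at least $m-1$. This gives (i).
\end{proof}

Theorem~\ref{thm test} is the case of (i) in which each $u_i$ is $1$. It leads to a complete description of the shortest cascades once we allow a single variable gain.

\begin{corollary}\label{cor gain}
Let $p_1,\dots,p_m$ be non-zero elements of $R$, where $m\geq 2$, and consider the cascade with lifting filters $tp_1,\dots,tp_m$, where $t\neq 0$. If one of $p_2,\dots,p_{m-1}$ is a monomial, then the cascade is never shortest. Otherwise, it is shortest for all but countably many $t$ in $\mathbb{C}$.
\end{corollary}
\begin{proof}
If $p_i$ is a monomial and $2\leq i\leq m-1$, then $v_{i-2}$ and $v_i$ are adjacent, so $d(v_{m-1})\leq m-2$, and the first assertion follows from Lemma~\ref{lem paths}. For the second, let $K$ be the countable field generated by the coefficients of $p_1,\dots,p_m$, and let $t$ be transcendental over $K$. Apply Theorem~\ref{thm test} with the absolute value $|f|=2^{\deg f}$ on $K(t)$.
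\end{proof}

\section{Proof of Theorem~\ref{thm generic}}\label{sec generic}

We will find a taut path to the B-spline filter using the $2$-adic absolute value, and then perturb it. Throughout this section $M=L-1$ and $m=\lfloor L/2\rfloor$.

Let $h(z)=a(z^2)+zb(z^2)$ be a polynomial of degree $M$. \emph{Routh's recursion} starts from $p_0=a/a(0)$ and $p_1=b/b(0)$, and defines numbers $\gamma_k$ and polynomials $p_{k+1}$ by
\begin{equation}\label{eq routh}
p_{k-1}-p_k=\gamma_kzp_{k+1},\qquad p_{k+1}(0)=1,\qquad k=1,\dots,M-1.
\end{equation}
We say that the recursion is \emph{regular} if $a(0)$, $b(0)$ and all the numbers $\gamma_k$ are non-zero. In that case $\deg p_k\leq(M-k)/2$, by induction, so $p_{M-1}=p_M=1$.

\begin{lemma}\label{lem routh}
Suppose that the recursion is regular and that, for some non-Archimedean absolute value, $|\gamma_k|<1$ when $M-k$ is even and $|\gamma_k|=1$ when $M-k$ is odd. Then $h$ is admissible and $\lambda(h)=m$.
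\end{lemma}
\begin{proof}
Let $\delta_0=1$, and let $\delta_k=\gamma_kz$ for $k\geq 1$. Define columns
\[
y_{-1}=(0,b(0))^T,\qquad y_0=(a(0),0)^T,\qquad y_{k+1}=y_k+\delta_ky_{k-1}\quad(0\leq k\leq M-1).
\]
From \eqref{eq routh} we find by induction that $(a,b)^T=p_ky_k+\delta_kp_{k+1}y_{k-1}$ for $k=0,\dots,M-1$. The last of these equations says that $(a,b)^T=y_M$. Eliminating $y_{k+1}$ and $y_{k-1}$ from the recurrence gives
\begin{equation}\label{eq contraction}
y_{k+2}=\bigl(1+(\gamma_k+\gamma_{k+1})z\bigr)y_k-\delta_{k-1}\delta_ky_{k-2},\qquad 1\leq k\leq M-2.
\end{equation}

If $M$ is even, put $v_{-1}=y_{-1}$ and $v_i=y_{2i}$ for $i=0,\dots,m$, so that $v_1=(1+\gamma_1z)v_0+v_{-1}$. If $M$ is odd, put $v_{-1}=y_0$ and $v_i=y_{2i-1}$ for $i=0,\dots,m$, so that $v_1=v_0+v_{-1}$. In each case we have a path of the form \eqref{eq recurrence} with $v_m=y_M$ and $|q_1|=1$. For $i\geq 2$, the terms $q_i$ and $u_i$ are given by \eqref{eq contraction} with $M-k$ even. Then $|\gamma_k+\gamma_{k+1}|=1$, so $q_i$ is wide and $|q_i|=1$, whereas $|u_i|=|\gamma_k|<1$. The result follows from Theorem~\ref{thm taut}(ii).
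\end{proof}

For the B-spline filter, Routh's recursion is an instance of Gauss's continued fraction (see \cite[Chapter~XVIII]{Wa1948}). We include the calculation.

\begin{lemma}\label{lem spline}
For $h=(1+z)^M$ the recursion is regular, and $\gamma_k=(M^2-k^2)/(4k^2-1)$.
\end{lemma}
\begin{proof}
Write $(s)_j=s(s+1)\dotsb(s+j-1)$ and $s^{\underline{j}}=s(s-1)\dotsb(s-j+1)$. For $k=0,\dots,M$, let
\[
p_k(z)=\sum_{j\geq0}\frac{(M-k)^{\underline{2j}}}{4^jj!\,(k+\frac12)_j}\,z^j.
\]
Since $4^jj!(\frac12)_j=(2j)!$ and $4^jj!(\frac32)_j=(2j+1)!$, we have $p_0=a$ and $p_1=b/M$. For $j\geq 1$, the coefficient of $z^j$ in $p_{k-1}-p_k$ is
\[
\frac{(M-k)^{\underline{2j-1}}}{4^jj!\,(k-\frac12)_{j+1}}\Bigl((M-k+1)(k-\tfrac12+j)-(M-k-2j+1)(k-\tfrac12)\Bigr).
\]
The expression in large parentheses equals $j(M+k)$. Therefore this coefficient is $(M^2-k^2)/(4k^2-1)$ times the coefficient of $z^{j-1}$ in $p_{k+1}$, as required.
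\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm generic}]
The integer $4k^2-1$ is odd, and $M^2-k^2$ has the same parity as $M-k$. Hence Lemma~\ref{lem routh} applies to $(1+z)^M$ with the $2$-adic absolute value $|\cdot|_2$.

Now let $\phi_1,\dots,\phi_s$ be a basis, with rational coefficients, either for the polynomials of degree at most $M$ or for those satisfying $z^Mh(1/z)=h(z)$. Write
\[
h=(1+z)^M+\tau_1\phi_1+\dots+\tau_s\phi_s.
\]
Outside a countable union of algebraic hypersurfaces, which has measure zero, the numbers $\tau_1,\dots,\tau_s$ are algebraically independent over $\mathbb{Q}$. Assume that this is so. For each $\varepsilon>0$, the Gauss norm
\begin{equation}\label{eq gauss}
\Bigl|\sum c_{n_1,\dots,n_s}\tau_1^{n_1}\dotsb\tau_s^{n_s}\Bigr|=\max|c_{n_1,\dots,n_s}|_2\,\varepsilon^{n_1+\dots+n_s}
\end{equation}
defines a non-Archimedean absolute value on $\mathbb{Q}(\tau_1,\dots,\tau_s)$.

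By Lemma~\ref{lem spline} and induction, each of $a(0),b(0),\gamma_1,\dots,\gamma_{M-1}$ is a quotient of polynomials in $\mathbb{Q}[\tau_1,\dots,\tau_s]$ with non-zero constant terms, and the quotient of the constant terms is the corresponding number for the B-spline. In particular, the recursion for $h$ is regular. When $\varepsilon$ is small, each of these finitely many polynomials has the same absolute value as its constant term, so $|\gamma_k|=|M^2-k^2|_2$. Lemma~\ref{lem routh} now gives $\lambda(h)=m$.
\end{proof}

After running the Euclidean algorithm on one filter, Daubechies and Sweldens use one more step to obtain the other filter of the bank. This step is nearly always needed.

\begin{corollary}
Let $x$ be the polyphase vector of one of the filters treated in the preceding proof, let $y$ be adjacent to $x$, and let $p$ be a non-zero element of $R$. For all but countably many $t$ in $\mathbb{C}$, the filter bank with columns $x$ and $y+tpx$ has lifting number $\lfloor L/2\rfloor+1$.
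\end{corollary}
\begin{proof}
Take the taut path with $v_m=x$ constructed above, and write $y=qv_m+uv_{m-1}$, where $u$ is a monomial. Let $K$ be a countable field containing all the coefficients involved. If $t$ is transcendental over $K$, then we can extend the absolute value from $K$ to $K(t)$ so that $|t|$ is as large as we wish. The path then remains taut when we append $v_{m+1}=(q+tp)v_m+uv_{m-1}$, and Theorem~\ref{thm taut}(i) applies.
\end{proof}

\section{Proof of Theorem~\ref{thm orthogonal}}\label{sec orthogonal}

Here a suitable path is provided by the partial products of the lattice itself.

\begin{proof}[Proof of Theorem~\ref{thm orthogonal}]
We first choose a non-Archimedean absolute value with
\[
|t_i|=1\quad\text{and}\quad|1+t_i^2|<1\quad\text{for $i=1,\dots,N$}.
\]
If each $t_i$ is a quotient of odd integers, then the $2$-adic absolute value will do. If $t_1,\dots,t_N$ are algebraically independent over $\mathbb{Q}$, as they are almost everywhere, then we use \eqref{eq gauss} with $\tau_i=t_i-1$ and $\varepsilon=1/2$.

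Let $P_0=\Lambda^{-1}$ and $P_i=P_{i-1}\Lambda S(t_i)$, so that $P_N=P$. The columns $f_i$ and $g_i$ of $P_i$ satisfy
\[
f_i=f_{i-1}+t_izg_{i-1}\quad\text{and}\quad g_i=-t_if_{i-1}+zg_{i-1}.
\]
Hence $t_ig_i=f_i-(1+t_i^2)f_{i-1}$, and we obtain
\begin{align*}
f_1&=f_0+t_1zg_0,\\
f_{i+1}&=\Bigl(1+\frac{t_{i+1}}{t_i}z\Bigr)f_i-\frac{t_{i+1}}{t_i}(1+t_i^2)zf_{i-1}\qquad(1\leq i<N),\\
g_N&=\frac{1}{t_N}f_N-\frac{1+t_N^2}{t_N}f_{N-1}.
\end{align*}
Thus $g_0,f_0,f_1,\dots,f_N,g_N$ is a path of the form \eqref{eq recurrence} with $m=N+1$. We have $|q_i|=1$ for all $i$ and $|u_i|<1$ for $i\geq 2$, so the path is taut, and $q_2,\dots,q_N$ are wide. By Theorem~\ref{thm taut}(i), $\lambda(P)=N+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm exceptions}: part I}\label{sec dense}

We turn now to filters with unexpectedly short factorisations. Suppose that $u$ is a monomial, that $c$ divides $b-u$, and that $a\equiv c\pmod b$. Then $a$ and $b$ are coprime, and there is a division chain
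\begin{equation}\label{eq three}
a=q_1b+c,\qquad b=q_2c+u,\qquad c=(c/u)u
\end{equation}
of length $3$. When $u$ has high degree, $b-u$ has a great many factors $c$. We will show that their values at the zeros of $b$ can be prescribed to any accuracy.

\begin{lemma}\label{lem sums}
Let $g$ be a bounded smooth map from a bounded open interval to a finite-dimensional real vector space $V$. If the integral of $g$ is $0$ and the values of $g$ span $V$, then each vector in $V$ is a finite sum of values of $g$ (with repetitions allowed).
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of such sums, including $0$, let $n=\dim V$, and fix a norm on $V$. For each non-zero linear functional $\ell$, the function $\ell\circ g$ has integral $0$ and does not vanish identically, so it takes both signs. This has two consequences.

First, $\ell\circ g$ is not constant, so the derivatives of $g$ span $V$. The inverse function theorem, applied to $g(\theta_1)+\dots+g(\theta_n)$, shows that $\Sigma$ contains a ball. As $\Sigma$ is closed under addition, it contains arbitrarily large balls.

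Second, the convex cone generated by the values of $g$ lies in no closed half-space, so it equals $V$. By Carath\'eodory's theorem, each vector is a non-negative combination of at most $n$ values of $g$. Rounding the coefficients down, we see that each vector is within a distance $C=n\sup\Vert g\Vert$ of a point of $\Sigma$.

Choose a ball in $\Sigma$ with centre $v_0$ and radius greater than $C$. Given $v\in V$, write $v-v_0=\sigma+e$, where $\sigma\in\Sigma$ and $\Vert e\Vert\leq C$. Then $v=\sigma+(v_0+e)\in\Sigma$.
\end{proof}

From here on, $|\cdot|$ is the usual absolute value on $\mathbb{C}$.

\begin{lemma}\label{lem factors}
Let $\alpha_1,\dots,\alpha_n$ be distinct non-zero complex numbers, let $b=\prod_j(z-\alpha_j)$, let $C_1,\dots,C_n$ be non-zero complex numbers, and let $\varepsilon>0$. Then there are a monomial $u$ and a polynomial $c$ dividing $b-u$ such that $|c(\alpha_j)-C_j|<\varepsilon$ for each $j$. If each $\alpha_j$ is real and each $C_j$ is positive, then $u$ and $c$ can be chosen to be real.
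\end{lemma}
\begin{proof}
Let $\rho=2\max|\alpha_j|$, and define $g\colon(0,2\pi)\to\mathbb{C}^n$ by
\[
g(\theta)_j=\log\Bigl(1-\frac{\alpha_j}{\rho e^{i\theta}}\Bigr)=-\sum_{k\geq1}\frac{\alpha_j^k}{k\rho^k}e^{-ik\theta}.
\]
The integral of $g$ is $0$. If $\operatorname{Re}\sum_j\mu_jg(\theta)_j$ vanishes identically, then $\sum_j\mu_j\alpha_j^k=0$ for every $k\geq 1$, so each $\mu_j$ is $0$. By Lemma~\ref{lem sums}, there are points $\zeta_1,\dots,\zeta_s$ on the circle $|z|=\rho$ such that $\prod_l(1-\alpha_j/\zeta_l)=C_j$ for each $j$. In the real case we apply the lemma instead to $2\operatorname{Re}g\colon(0,\pi)\to\mathbb{R}^n$, and obtain points on the open upper half of the circle such that $\prod_l|1-\alpha_j/\zeta_l|^2=C_j$.

Let $u=(z/\rho)^N$. We claim that, as $N\to\infty$, the number of distinct zeros of $b-u$ in any neighbourhood of a point $\zeta$ of the circle tends to infinity. Take a small closed disc $D$ with centre $\zeta$ and radius $2\delta$, and a branch of $\log b$ on $D$. The maps $\psi_N(z)=z\exp(-N^{-1}\log b(z))$ converge uniformly to the identity on $D$. By Rouch\'e's theorem, $\psi_N(D)$ contains the open disc with centre $\zeta$ and radius $\delta$ once $N$ is large. The number of points $\rho e^{2\pi ik/N}$ in that disc tends to infinity, and their preimages under $\psi_N$ are zeros of $b-u$. This proves the claim.

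For large $N$ we can therefore choose distinct zeros $\zeta_1',\dots,\zeta_s'$ of $b-u$ as close as we like to $\zeta_1,\dots,\zeta_s$. We take $c=\prod_l(1-z/\zeta_l')$, or, in the real case, $c=\prod_l(1-z/\zeta_l')(1-z/\overline{\zeta_l'})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm exceptions}: part I]
We prove the assertion about density. Let $h$ be a filter of length $L$, which by \eqref{eq upper} we can assume is at least $4$, and let $n=\lfloor L/2\rfloor-1$. After a small perturbation, $b$ has degree $n$ and distinct non-zero zeros $\alpha_1,\dots,\alpha_n$, none of which is a zero of $a$. Apply Lemma~\ref{lem factors} with $C_j=a(\alpha_j)$, rescaling $u$ by the leading coefficient of $b$. Add to $a$ the polynomial of degree less than $n$ that takes the value $c(\alpha_j)-a(\alpha_j)$ at each $\alpha_j$. This change tends to $0$ with $\varepsilon$, and afterwards $a\equiv c\pmod b$. By \eqref{eq three}, the new filter has lifting number at most $3$.
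\end{proof}

\section{Proof of Theorem~\ref{thm exceptions}: part II}\label{sec slow}

It remains to find filters of the form \eqref{eq three} on which the Euclidean algorithm does badly. The difficulty is that there are infinitely many choices of remainder at each stage. We keep track of them all using partial fractions.

A \emph{datum} of size $n$ is a pair $(\alpha,w)$, where $\alpha_1,\dots,\alpha_n$ are distinct non-zero complex numbers and $w_1,\dots,w_n$ are non-zero complex numbers. For each integer $k$, let
\[
F_k(z)=\sum_{j=1}^n\frac{w_j\alpha_j^k}{z-\alpha_j}.
\]
Every datum of size $1$ is called \emph{slow}. A datum of size $n\geq 2$ is \emph{slow} if, for every $k$, the function $F_k$ has $n-1$ distinct zeros $\beta_1,\dots,\beta_{n-1}$ in $\mathbb{C}\setminus\{0\}$ (these are then simple, and are its only finite zeros) and the datum $(\beta,1/F_k'(\beta))$ is slow. To \emph{rescale} a datum is to replace each $w_j$ by $C\alpha_j^lw_j$, where $C\neq0$ and $l\in\mathbb{Z}$. This replaces $F_k$ by $CF_{k+l}$, so, by induction on $n$, it does not affect slowness.

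\begin{lemma}\label{lem slow}
Suppose that $b$ has span $n\geq 1$ and distinct non-zero zeros $\alpha_1,\dots,\alpha_n$, that $a$ is coprime to $b$, and that $w_j$ is the residue of $a/b$ at $\alpha_j$. If $(\alpha,w)$ is slow, then every run of the Euclidean algorithm that starts by dividing $a$ by $b$ makes $n+1$ divisions.
\end{lemma}
\begin{proof}
The first remainder $r$ is non-zero and has span less than $n$. So, for some integer $k$, the function $z^kr/b$ is a polynomial of degree less than $n$ divided by $\prod_j(z-\alpha_j)$. Since $r/b$ and $a/b$ have the same residue at each $\alpha_j$, this function is $F_k$. If $n=1$, then $r$ is a monomial and the next division is the last. If $n\geq 2$, then $r$ has span $n-1$ and zeros $\beta_1,\dots,\beta_{n-1}$, and the residue of $b/r$ at $\beta_j$ is $\beta_j^k/F_k'(\beta_j)$. These zeros and residues form a slow datum, so the result follows by induction.
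\end{proof}

We now let the datum depend on a positive integer $T$, which tends to infinity through some sequence. A quantity $X$ depending on $T$ has \emph{order} $\xi$ if $T^{-1}\log|X|\to\xi$. A sequence of data is \emph{independent} if each $\alpha_j$ has an order $\xi_j$, each $w_j$ has an order $\omega_j$, and these $2n$ real numbers are linearly independent over $\mathbb{Q}$.

\begin{lemma}\label{lem independent}
The data in an independent sequence are slow for all large $T$.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let $n\geq 2$, and label the points so that $\xi_1<\dots<\xi_n$. If the lemma fails, then after passing to a subsequence there is, for each $T$, an integer $k$ that violates the definition of slowness. We can assume that $k\to+\infty$, or $k\to-\infty$, or $k$ is constant. Write $F=F_k$ and $W_j=w_j\alpha_j^k$. In each case we will find $n-1$ distinct non-zero zeros $\beta$ of $F$ for which the data $(\beta,1/F'(\beta))$, suitably rescaled, form an independent sequence. By the inductive hypothesis, this contradicts the choice of $k$.

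All three cases use the following local calculation. Fix an index $l$, and let $G_l(z)=F(z)-W_l/(z-\alpha_l)$. Suppose that there is an index $j\neq l$ such that $G_l(z)\sim W_j/(z-\alpha_j)$ uniformly on the disc $|z-\alpha_l|\leq|\alpha_l|/2$, and suppose that
\[
\varepsilon_l=\frac{W_l}{\alpha_lG_l(\alpha_l)}\to0.
\]
Since $|\alpha_j/\alpha_l|$ tends to $0$ or $\infty$, the function $F(\alpha_l(1+\varepsilon_l\zeta))/G_l(\alpha_l)$ converges to $1+1/\zeta$ uniformly near $\zeta=-1$. By Hurwitz's theorem and the convergence of derivatives, $F$ has a zero $\beta_l$ with
\begin{equation}\label{eq local}
\beta_l=\alpha_l(1+O(\varepsilon_l))\quad\text{and}\quad\frac{1}{F'(\beta_l)}\sim-\frac{W_l}{G_l(\alpha_l)^2}.
\end{equation}

Suppose first that $k\to+\infty$. There is a constant $\kappa>0$ such that $|W_l/W_n|\leq e^{-\kappa kT}$ for $l<n$ and large $T$. As the ratios of the points $\alpha_j$ are at most $e^{O(T)}$, the local calculation applies to each $l<n$, with $j=n$, and moreover $k\varepsilon_l\to0$. Hence $\beta_l^k\sim\alpha_l^k$. Also $G_l(\alpha_l)\sim-W_n/\alpha_n$, so \eqref{eq local} gives
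\[
-\frac{W_n^2}{\alpha_n^2}\cdot\frac{\beta_l^{-k}}{F'(\beta_l)}\sim w_l.
\]
The rescaled data therefore have orders $\xi_l$ and $\omega_l$, for $l<n$, as required.

The case $k\to-\infty$ is the same, with $j=1$ and $l>1$. This time $G_l(\alpha_l)\sim W_1/\alpha_l$, so $-W_1^2\beta_l^{-k-2}/F'(\beta_l)\sim w_l$.

Suppose finally that $k$ is constant. Replacing $\omega_j$ by $\omega_j+k\xi_j$ preserves linear independence, so we can assume that $W_j$ has order $\omega_j$. Let
\[
\varphi_j(s)=\omega_j-\max\{s,\xi_j\}\quad\text{and}\quad\varphi(s)=\max_j\varphi_j(s).
\]
At a point $z$ of order $s\neq\xi_j$, the $j$th term of $F$ has order $\varphi_j(s)$. For each $l$, the numbers $\varphi_1(\xi_l),\dots,\varphi_n(\xi_l)$ are distinct, by linear independence. We call $j$ \emph{dominant} if $\varphi_j(\xi_j)=\varphi(\xi_j)$. Each difference $\varphi_j-\varphi_l$ takes its maximum value at $\xi_j$, so an index that attains $\varphi(s)$ for some $s$ must be dominant.

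If $l$ is not dominant, then the local calculation applies, where $j$ is the index that attains $\varphi(\xi_l)$. Indeed, $\varepsilon_l$ has order $\varphi_l(\xi_l)-\varphi(\xi_l)<0$. We obtain a zero $\beta$ for which $\beta$ and $1/F'(\beta)$ have orders
\begin{equation}\label{eq orders1}
\xi_l\quad\text{and}\quad\omega_l-2\varphi(\xi_l).
\end{equation}

Next let $i<j$ be consecutive dominant indices. The difference $\varphi_i-\varphi_j$ changes sign on $[\xi_i,\xi_j]$, and it vanishes at $\eta=\omega_i-\omega_j+\xi_j$, which is not one of the numbers $\xi_l$. If $l<i$, then $\varphi_l-\varphi_i$ is constant and negative on this interval, and if $l>j$, then so is $\varphi_l-\varphi_j$. The indices between $i$ and $j$ are not dominant. Hence only $i$ and $j$ attain $\varphi(\eta)$. The point $Z=W_i\alpha_j/W_j$ has order $\eta$, and it follows that
\[
\frac{\alpha_j}{W_j}F(Z\zeta)\to\frac1\zeta-1
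\]
uniformly near $\zeta=1$. So $F$ has a zero $\beta\sim Z$ with $1/F'(\beta)\sim-Z\alpha_j/W_j$, and these two quantities have orders
\begin{equation}\label{eq orders2}
\eta\quad\text{and}\quad2\eta-\omega_i.
\end{equation}

If there are $e$ dominant indices, then we have found $(n-e)+(e-1)=n-1$ non-zero zeros, and they are distinct because their orders are distinct. The pair \eqref{eq orders2} has the same rational span as $\omega_i$ and $\xi_j-\omega_j$, so the $2(e-1)$ numbers of this type are linearly independent. They involve only dominant indices. The number $\varphi(\xi_l)$ in \eqref{eq orders1} involves only $\xi_l$ and dominant indices, so adjoining the pairs \eqref{eq orders1} preserves linear independence. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm exceptions}: part II]
Let $L=2n+3$, where $n\geq 1$, and choose real numbers $\xi_1,\dots,\xi_n$ and $\omega_1,\dots,\omega_n$ that together are linearly independent over $\mathbb{Q}$. For each $T$, let $\alpha_j=e^{T\xi_j}$ and $b=\prod_j(z-\alpha_j)$. Lemma~\ref{lem factors} provides a real monomial $u$ and a real factor $c$ of $b-u$ such that each $c(\alpha_j)$ is within a factor of $2$ of $e^{T\omega_j}|b'(\alpha_j)|$. Then the residue $w_j$ of $c/b$ at $\alpha_j$ has order $\omega_j$. By Lemma~\ref{lem independent}, we can fix $T$ so that $(\alpha,w)$ is slow.

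Let $c_0$ be the polynomial of degree less than $n$ that is congruent to $c$ modulo $b$, and let $a=c_0+(z+t)b$, where the real number $t$ is chosen so that $a(0)\neq0$. Then $a$ has span $n+1$ and $b$ has span $n$, so $h(z)=a(z^2)+zb(z^2)$ is a real filter of length $L$. By \eqref{eq three}, three real lifting steps produce $h$. By Lemma~\ref{lem slow}, every run of the Euclidean algorithm makes $n+1=\lfloor L/2\rfloor$ divisions.
\end{proof}

The first length at which this theorem gives a saving is $9$, and there is an example of that length with integer coefficients. Let
\[
a=5z^4+2z^3+2z^2+1,\qquad b=5z^3+1,\qquad c=2z^3+2z^2-z+1.
\]
Then $a=zb+c$ and $b=(1+z-z^2)c+2z^5$, so three steps suffice. Since $z^3$ is constant modulo $b$, the first remainder $r$ in a run of the Euclidean algorithm is a monomial times one of the three quadratics in the table below. For the run to stop after three divisions, $b$ must be congruent modulo $r$ to a constant multiple of some power $z^j$. In that case $b(\alpha)/b(\alpha')=(\alpha/\alpha')^j$, where $\alpha$ and $\alpha'$ are the zeros of $r$, and a $p$-adic valuation $\nu$ determines $j$.
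\[
\begin{array}{c|c|c|c|c|c|c}
r & b \bmod r & p & \nu(\alpha),\nu(\alpha') & \nu(b(\alpha)),\nu(b(\alpha')) & j & z^j \bmod r\\ \hline
10z^2-5z+3 & (1-z)/4 & 3 & 1,\ 0 & 0,\ 0 & 0 & 1\\
5z^2-3z+2 & -(1+z)/5 & 2 & 1,\ 0 & 0,\ 1 & -1 & (3-5z)/2\\
3z^2-2z+1 & (5z-1)/9 & 3 & -1,\ 0 & -3,\ 0 & 3 & (z-2)/9
\end{array}
\]
In no row is the second entry a constant multiple of the last, so every run makes four divisions.

\section{Real lifting filters}\label{sec real}

When the lifting filters and the free monomials are required to be real, there is another lower bound, which is stable under small perturbations. It is a form of the classical relationship between division chains and winding numbers that goes back to Sturm; see \cite{BaLa2008} for a modern treatment.

\begin{proof}[Proof of Theorem~\ref{thm real}]
If $a$ and $b$ had a common zero $w$, then both square roots of $w$ would be zeros of $h$, and they cannot both have negative real part. So $h$ is admissible, and the Euclidean algorithm produces it in at most $\lfloor L/2\rfloor$ real steps.

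Suppose that $m$ real steps suffice. By the real form of Lemma~\ref{lem paths}, there are real filters $h_0,\dots,h_d$, where $d\leq m$, such that $h_0$ is a monomial, $h_d=h$, and the polyphase vectors $x_{j-1}$ and $x_j$ of consecutive filters are adjacent. For $s>0$ we have
\[
\operatorname{Im}\bigl(\overline{h_{j-1}(is)}\,h_j(is)\bigr)=s\,[x_{j-1},x_j](-s^2)\neq0.
\]
Thus $h_j(is)$ has a continuous argument $\theta_j(s)$, and $\theta_j-\theta_{j-1}$ is never a multiple of $\pi$, so it stays in an interval of length $\pi$. As $\theta_0$ is constant, $\theta_d$ stays in an interval of length $d\pi$.

On the other hand, as $s$ runs from $0$ to $\infty$, each real zero of $h$ increases the argument of $h(is)$ by $\pi/2$, and each conjugate pair of zeros increases it by $\pi$. The total increase is $(L-1)\pi/2$. Therefore $m\geq d\geq(L-1)/2$, and since $m$ is an integer, $m\geq\lfloor L/2\rfloor$.
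\end{proof}

\end{document}
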